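\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{Main}{Theorem}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}

\title[Non-cubic Dirichlet stereohedra]
{Dirichlet stereohedra for non-cubic groups\\ have at most 50 facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Dirichlet stereohedron for a non-cubic crystallographic group in
dimension 3 has at most 50 facets. The best previous bound, due to Bochi\c{s}
and Santos, was 80. The proof does not use a computer.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a crystallographic group of $\R^3$ and let $P$ be a point. The Voronoi
region $\Vor_{GP}(P)$ of $P$ in its orbit is called a \emph{Dirichlet
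stereohedron} for $G$. How many facets it can have is an old question of tiling
theory, connected with Hilbert's 18th problem \cite{GS}. The following is known.

\begin{itemize}
\item Delone \cite{De} gave the bound $8|G:T|+6$, where $T$ is the translation
lattice of $G$. The cosets of $T$ are called the \emph{aspects} of $G$.
\item Engel \cite{En} found Dirichlet stereohedra with 38 facets for a cubic
group. Schmitt \cite{Sc} computed the stereohedra of a large sample of base
points and metrics and found none with more. A finite sample does not, however,
prove an upper bound.
\item Bochi\c{s} and Santos proved the bound 18 for groups with reflections
\cite{BS1} and the bound 80 for non-cubic groups \cite{BS2}. They also built a
non-cubic example with 32 facets.
\item Sabariego and Santos proved the bound 25 for the full cubic groups
\cite{SS3} and, with a computer, the bound 92 for the eight quarter cubic groups
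\cite{SS4}.
\end{itemize}

The bounds of \cite{BS2} exceed 50 for the nine groups of Table
\ref{Table.Results}. We remove all nine exceptions. Groups are named as in
\cite{ITA}, which differs slightly from \cite{BS2}.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & Aspects & Bound in \cite{BS2} & New bound & Proposition\\
\hline
$P4_12_12$       & 8  & 64 & {\bf 49} & \ref{P41212}\\
$Fddd$           & 8  & 70 & {\bf 50} & \ref{Fddd}\\
$I4_1/a$         & 8  & 70 & {\bf 50} & \ref{I41a}\\
$I\overline42d$  & 8  & 70 & {\bf 50} & \ref{I42d}\\
$I4_122$         & 8  & 70 & {\bf 50} & \ref{I4122}\\
$P6_122$         & 12 & 78 & {\bf 50} & \ref{P6122}\\
$P6_222$         & 12 & 78 & {\bf 50} & \ref{P6222}\\
$R\overline3c$   & 12 & 79 & {\bf 48} & \ref{R3c}\\
$I4_1/acd$       & 16 & 80 & {\bf 50} & \ref{I41acd}\\
\hline
\end{tabular}
\medskip
\caption{Old and new bounds, for base points with trivial stabilizer}
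\label{Table.Results}
\end{table}

\begin{Main}\label{main}
Every Dirichlet stereohedron for a non-cubic crystallographic group in dimension
3 has at most 50 facets.
\end{Main}

The theorem covers all base points, including those with non-trivial stabilizer.
Together with \cite{SS3,SS4} it shows that more than 50 facets can occur only for
seven quarter cubic groups. One would like to replace 50 by Engel's number 38. We
do not achieve this, and we do not expect 50 to be sharp.

From \cite{BS2} we take the division of an orbit into horizontal layers and the
planar bounds for each layer. Those bounds ignore whatever lies between the layer
and $P$. Most of our gain comes from the symmetries at intermediate heights
(Lemma \ref{levels}). The rest comes from showing that certain facets require
incompatible inequalities among the parameters, so that they cannot appear
together. Section 1 contains the general tools, and Sections 2 to 5 treat the
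nine groups.

\section{General tools}

Put $K=\Vor_{GP}(P)$. A point $Q\in GP$ is a \emph{neighbor} if $K$ and
$\Vor_{GP}(Q)$ share a facet. A \emph{witness} of $Q$ is a point $X$ in the
relative interior of that facet. It is equidistant from $P$ and $Q$ and strictly
farther from all other orbit points. If $gP$ is a neighbor with witness $X$, then
$g^{-1}P$ is a neighbor with witness $g^{-1}X$.

\subsection{Reduction to nine groups and generic orbits}

\begin{Lema}[Delone \cite{De}]\label{parity}
Let $T$ be a lattice of translations preserving $GP$. Then $P+T$ contains at most
14 neighbors, at most one opposite pair in each non-zero class modulo $2T$. Every
other $T$-orbit contains at most 8 neighbors, at most one in each class modulo
$2T$.
\end{Lema}

\begin{Teo}[Bochi\c{s}--Santos]\label{known}
Let $G$ be non-cubic and let $P$ have trivial stabilizer. If $G$ contains
reflections, $K$ has at most 18 facets \cite{BS1}. If it does not, and $G$ is not
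in Table \ref{Table.Results}, $K$ has at most 50 facets
\cite[Theorem 1 and Table 2]{BS2}.
\end{Teo}

\begin{Lema}
It suffices to prove Theorem \ref{main} for the groups of Table
\ref{Table.Results}, with $P$ and the metric generic.
\end{Lema}

\begin{proof}
If the stabilizer $S$ of $P$ is trivial, all facets survive a small perturbation,
and Theorem \ref{known} covers the other groups. Suppose $S\ne1$, and view $S$
inside the point group. We use induction on $|G:T|$.

If $GP$ consists of at most five $T$-orbits, Lemma \ref{parity} gives the bound
46. So let $|G:T|\in\{12,16,24\}$. If $S$ is not contained in some subgroup of
index two of the point group, the preimage of that subgroup in $G$ has the same
orbit, and induction applies. Otherwise $S$ lies in the subgroup generated by the
squares. For orders 12 and 24 this means $|S|=3$. In order 12 there are then four
$T$-orbits, and in order 24 we pass to a Sylow 2-subgroup.

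In order 16 the point group is $4/mmm$ and $S$ is generated by the central
half-turn $\rho$. By centrality, $Q-\rho Q\in T$ for all $Q\in GP$. These vectors
lie in the square lattice orthogonal to the axis of $\rho$. Hence $GP$ is
invariant under the reflection $\mu$ in a plane through $P$ orthogonal to a
minimal vector of that lattice. We have $\mu\notin G$, because $\mu\notin S$.
Composing $\mu$ with an element of $G$ having the same linear part gives a
translation that preserves $GP$ and is not in $T$. So $GP$ consists of at most
four orbits of a larger lattice, and Lemma \ref{parity} gives 38.
\end{proof}

From now on $P$ and the metric are generic, and witnesses are chosen in general
position in their facets.

\subsection{Translations, inversions and half-turns}

By a \emph{screw} we mean a twofold screw motion, unless another order is stated.

\begin{Lema}\label{basic}
\begin{enumerate}
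\item[(i)] If $e_1,e_2,e_3\in K-K$, then $|\det(e_1,e_2,e_3)|\le6\vol K$. If
$|G:T|>6$, the translations that give neighbors are coplanar, and there are at
most six.
\item[(ii)] At most $16/|G:T|$ point inversions give neighbors.
\item[(iii)] If a half-turn gives a neighbor, $K$ contains a segment of its axis.
If a screw or a glide reflection gives a neighbor, its axis or plane meets the
interior of $K$.
\item[(iv)] If $G$ contains a half-turn with axis $\ell$, at most four half-turns
with axes parallel to $\ell$, and at most one opposite pair of translations
orthogonal to $\ell$, give neighbors.
\end{enumerate}
\end{Lema}

\begin{proof}
(i) After a linear map the $e_i$ are the unit coordinate vectors. Steiner
symmetrization in the coordinate planes keeps the volume, and keeps a unit chord
in each coordinate direction. The result contains the octahedron with vertices
$\pm e_i/2$, of volume $1/6$. Now $\vol K$ is the covolume of $T$ divided by
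$|G:T|$, and a translation that gives a neighbor lies in $K-K$. Coplanar lattice
vectors occupy at most three non-zero classes modulo $2T$.

(ii) The facet of an inversion is symmetric about its center, so the center is a
witness and lies in only two cells. Hence its stabilizer has order two, and $K$
contains no other point of its orbit. There are eight centers modulo $T$, and
such an orbit takes up $|G:T|/2$ of them.

(iii) The facet of a half-turn is symmetric about the axis. For a screw or glide
$g$, the witnesses $X$ and $g^{-1}X$ lie in different facets. Their midpoint is
interior to $K$ and lies on the axis or plane.

(iv) These motions generate a planar group $p2$. Its Dirichlet polygon has at
most six edges. By the argument of (ii), each of the four orbits of centers
accounts for exactly one of them.
\end{proof}

The bisector of $P$ and its image under a half-turn contains the axis. Thus, for
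every $X\in K$ and every half-turn axis $\ell$ of $G$,
\begin{equation}\label{half}
\langle X-X_\ell,\;P-P_\ell\rangle\ge0,
\end{equation}
where $X_\ell$ and $P_\ell$ are the orthogonal projections to $\ell$. The
inequality is strict for a witness of any other neighbor. More generally, a
rotation of order $n$ confines $K$ to the wedge of angle $2\pi/n$ centered at
$P$, as used in \cite{BS2,SS4}.

\subsection{Layers and levels}

Call \emph{vertical} a direction preserved by $G$ up to sign. We write
\[
P=(p,t),\qquad Q=(q,t+d),\qquad X=(w,z),
\]
with $p,q,w\in\R^2$. The squared norm of $(w,z)$ is $|w|^2+sz^2$ for some $s>0$.
Let $v=(0,L)$ be the shortest vertical translation. Points of $K$ have
$|z-t|\le L/2$, so neighbors other than $P\pm v$ have $|d|<L$. A \emph{layer} is
the set of orbit points at one height.

For a planar group $p3$, or $p2$ with a rectangular grid, the rotation centers
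are the vertices of a tiling by triangles or rectangles. Color the tiles
alternately, with $p$ in a white one. A generic orbit has one point in each tile
of one color. The \emph{cross} of a tile is its union with the tiles that share
an edge with it.

\begin{Teo}[{\cite[Theorem 3.1]{BS1}, \cite[\S\S1.1, 2.1]{BS2}}]\label{layers}
The layer of $P$ contains at most six neighbors. Any other layer contains at most
four if the group of horizontal motions is $p1$, and at most seven if it is $p2$.
If it is $p3$, the bound is four for a white layer and three for a black one. For
$p3$ and rectangular $p2$, the Dirichlet polygon of a point lies in the cross of
its tile.
\end{Teo}

An element $g\in G$ lies \emph{at level $j$} if $g(w,z)=(\bar gw,2j-z)$. A point
$X$ is \emph{beyond} level $j$ if $t<j\le z$ or $z\le j<t$. A level is
\emph{between} $P$ and $Q$ if it is strictly between their heights. It is
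\emph{repeated} if, in addition, one of $j\pm L/2$ is between $P$ and $Q$.

\begin{Lema}\label{levels}
Let $g$ lie at level $j$, and let $Q$ be a neighbor.
\begin{enumerate}
\item[(i)] If $X\in K$ is beyond level $j$, then $|w-p|\le|w-\bar gp|$.
\item[(ii)] If $j$ is between $P$ and $Q$, a witness of $Q$ satisfies
$|w-p|<|w-\bar gp|$ or $|w-q|<|w-\bar gq|$.
\item[(iii)] If $j$ is repeated, both inequalities hold. In particular, if $g$ is
a half-turn, $p$ and $q$ lie on the same side of its projected axis. If $g$ is a
fourfold rotoinversion whose center projects to $C$, then
$\langle p-C,q-C\rangle>0$.
\item[(iv)] Suppose $G$ contains the glide that reflects in a vertical plane and
shifts by $L/2$ vertically. Then every $X\in K$ with $|z-t|\ge L/4$ lies on the
same side of that plane as $P$.
\end{enumerate}
\end{Lema}

\begin{proof}
In (i), the point $gP$ is vertically at least as close to $X$ as $P$ is, so it
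cannot be horizontally closer. The same argument gives (iv). In (ii), the witness
is beyond $j$ as seen from $P$ or as seen from $Q$.

For (iii), say $t<j<j+L/2<t+d$. The witness is within $L/2$ of both heights, so
$j<z<j+L/2$. The element $g$ followed by $v$ lies at level $j+L/2$ and has the
same projection as $g$. This gives both inequalities. For a fourfold
rotoinversion, applying them to $g^{\pm1}$ shows that $w-C$ makes an angle less
than $45^\circ$ with both $p-C$ and $q-C$.
\end{proof}

In Sections 2, 3 and 5 the levels are the integers, and the layers have heights
$t+2\Z$ and $-t+2\Z$. We number the layers so that \emph{layer $n$} is separated
from $P$ by $|n|$ levels, with $n>0$ above $P$. For odd $n$ the layer is produced
by the elements at the middle one of those levels. The middle levels of layers
$n$ and $-n$ have opposite parities, and so do their first levels.

\section{The groups $P4_12_12$, $P6_122$ and $P6_222$}

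\subsection{The group $P4_12_12$}

\begin{Prop}\label{P41212}
For $P4_12_12$ there are at most 49 neighbors.
\end{Prop}

\begin{proof}
Take $L=8$ and horizontal lattice $\Z^2$. The half-turn axes project to the lines
$x-y\in\Z$ at levels $j\equiv0$, and to $x+y\in\Z$ at levels
$j\equiv2\pmod4$. The neighbors in a layer $n\neq0$ are among the vertices of a
unit square. By Lemma \ref{levels}(iii) there are at most two of them if one of
the two families of axes is repeated, and at most one if both are.

One of the layers $\pm5$ has a repeated family. Both layers $\pm6$ and both
layers $\pm7$ have one, and one of the layers $\pm7$ has two. The translations
that give neighbors are among the six coordinate ones, so there are at most four
by Lemma \ref{basic}(i). The total is at most $8\cdot4+6+4+3+4=49$.
\end{proof}

\subsection{The hexagonal groups}

Identify the horizontal plane with $\mathbb C$. Put $\zeta=e^{i\pi/3}$ and
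$\Lambda=\Z[\zeta]$. Let $G$ be generated by $\Lambda$, the maps $(\zeta w,z+2)$
and $(\bar w,-z)$, and $v$. This is $P6_122$ for $L=12$ and $P6_222$ for $L=6$.
Define linear forms, with indices modulo 6, by
\begin{gather*}
f_0=2y/\sqrt3,\qquad f_1=x-\sqrt3\,y,\\
f_2=f_0+f_1,\quad f_3=3f_0+2f_1,\quad f_4=2f_0+f_1,\quad f_5=3f_0+f_1 .
\end{gather*}
Any two consecutive forms are a basis of the lattice dual to $\Lambda$. On
$\Lambda$ we have $f_1\equiv f_5\pmod3$ and $f_3=f_1+f_5$.

The lines $f_j\in\Z$ have \emph{direction} $j$. In $P6_122$ they are the
projections of the half-turn axes at level $j$. In $P6_222$, level $j$ carries
the directions $j$ and $j+3$. These lines cut the plane into fundamental
triangles of the projected group, so we may assume that $p$ lies in
\[
\Delta=\{f_0>0,\ f_1>0,\ f_3<1\}.
\]
Then $0<f_j(p)<1$ for all $j$. At a level carrying direction $j$, only the
half-turns about $f_j=0$ and $f_j=1$ can give neighbors in that direction. The
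horizontal translations give $|f_j(w)-f_j(p)|\le1$ on $K$, for odd $j$.

\begin{Lema}\label{odd}
Fix a layer, and say that a direction \emph{occurs} if it is carried by a level
between $P$ and that layer. The neighbors in the layer satisfy the following.
\begin{enumerate}
\item[(i)] If an odd direction $j$ occurs, then $-1<f_j(q)<2$.
\item[(ii)] If two odd directions occur, each $\Lambda$-orbit contains at most
three of them.
\item[(iii)] If all three odd directions occur, none comes from a screw of odd
direction.
\item[(iv)] If $m$ is even and $m+1$ occurs, none comes from a half-turn about
$f_m=1$.
\end{enumerate}
\end{Lema}

\begin{proof}
By Lemma \ref{levels}(ii), $f_j(w)$ lies in the same unit interval as $f_j(p)$ or
as $f_j(q)$. It is within 1 of both values, which gives (i). In (ii), each of the
two forms has three possible values, and they are linked by a congruence modulo
3. In (iii), $gP$ and $g^{-1}P$ would differ by a lattice vector on which the
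other two odd forms are non-zero multiples of 3, contradicting (i). In (iv), $q$
is the mirror image of $p$ in $f_m=0$ plus a vector on which $f_{m+1}=\pm3$. So
$|f_{m+1}(q)|>2$.
\end{proof}

\begin{Prop}\label{P6122}
For $P6_122$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
Each layer is one $\Lambda$-orbit. We bound the layers $n$ and $-n$ together.
\begin{itemize}
\item $n=1,2$: at most 8 for each $n$, by Theorem \ref{layers}.
\item $n=3$: at most $3+4$. Lemma \ref{odd}(ii) applies to the layer whose middle
level is even.
\item $n=4$: at most $3+3$, for the same reason.
\item $n=5$: at most $3+2$. If the middle level is odd, Lemma \ref{odd}(iii)
leaves only two half-turns.
\item $n=6$: at most $2+2$. Here $q=\lambda-p$ with $\lambda\in\Lambda$. Lemma
\ref{odd}(i) puts $f_1(\lambda)$, $f_3(\lambda)$, $f_5(\lambda)$ in $\{0,1,2\}$,
which forces $\lambda\in\{0,1\}$.
\item $n=7$: at most $2+1$. If $m$ is the middle level, the perpendicular
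direction $m+3$ is repeated. The two images of $P$ under a screw and its inverse
cannot both satisfy $0<f_{m+3}<1$, so only half-turns remain. For even $m$, Lemma
\ref{odd}(iv) removes one of them.
\item $8\le n\le11$: at most 2 for each $n$. Two consecutive directions are
repeated, so $q$ lies in a fixed fundamental parallelogram of $\Lambda$.
\end{itemize}
These bounds add up to 49. To save one more, let $k<t<k+1$.

In layer $11$ all directions except $k$ are repeated, and in layer $-11$ all
except $k+1$. If $k\not\equiv0\pmod6$, one of these two directions differs from
$0$, $1$ and $3$. A neighbor in the corresponding layer would have $q\in\Delta$,
which is impossible. If $k\equiv0$, layer $-1$ projects to $\bar p+\Lambda$. The
conditions $|f_j(q-p)|<2$ for odd $j$ leave only the three points $\bar p$,
$\bar p+\zeta$ and $\bar p+\zeta^2$. So at most 48 neighbors are not translates
of $P$.

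The translations that can give neighbors are $\pm v$ and the six unit vectors of
$\Lambda$. By Lemma \ref{basic}(iv), $v$ and a unit vector do not both occur. If
there is at most one pair, we are done. Otherwise two independent unit vectors
lie in $K-K$, and Lemma \ref{basic}(i) shows that $K$ has height at most 6. Then
the layers $\pm8$ and $\pm10$ contain no neighbors, since the witnesses $X$ and
$g^{-1}X$ would differ in height by 8 or 10. The total is at most $48-4+6$.
\end{proof}

\begin{Prop}\label{P6222}
For $P6_222$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
By Lemma \ref{basic}(iv), the layer of $P$ and $P\pm v$ together give at most six
neighbors. The layers $\pm1$ and $\pm2$ give at most seven each.

Each layer consists of two $\Lambda$-orbits. In the layers $\pm4$ and $\pm5$ the
first level $j$ is repeated, so $q$ lies in the rectangle $0<f_j,f_{j+3}<1$. This
open rectangle has diameter 1, so each of these layers gives at most two
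neighbors.

In the layers $\pm3$ all directions occur. By Lemma \ref{odd}, the odd direction
of the middle level gives at most two half-turns. The even direction gives at
most one half-turn, whose axis passes over $0$, and one pair of screws. Points of
$K$ at the middle level project into the rectangle of the first level, which has
a corner at $0$. Only one of the two perpendicular middle-level axes over $0$
enters this rectangle. Hence each layer gives at most four neighbors. The total
is at most $6+28+8+8=50$.
\end{proof}

\section{The group $R\overline3c$}

Take $L=12$. The horizontal group is $p3$, and the vertices of its triangular
tiling fall into three classes modulo horizontal translations. We label the
classes by $\Z/3$. The symmetry elements are as follows \cite{ITA}.
\begin{itemize}
\item Over each vertex of class $j$ there are, at an even level $j$, three
half-turn axes bisecting the angles of the triangles. At an odd level $j$ there
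is instead the center of a threefold rotoinversion.
\item Each edge lies in a vertical glide plane with vertical shift 6.
\end{itemize}
The white layers are those with $d\equiv0\pmod4$ and those of the even levels.
The other layers are black.

\begin{Prop}\label{R3c}
For $R\overline3c$ there are at most 48 neighbors.
\end{Prop}

\begin{proof}
Let $D$ be the triangle containing $p$. By Lemma \ref{levels}(iv), points of $K$
with $|z-t|\ge3$ project to $D$. So if $|d|\ge6$, a witness projects to the
triangle of $p$ or to that of $q$. It also projects to both crosses. For a white
neighbor this forces $q\in D$. Five white layers have $0<|d|<6$ and five have
$6<|d|<12$. Together they give at most $5\cdot4+5=25$ neighbors.

The black layer of an odd level $j$ has three points in the triangles adjacent to
$D$. Two come from the rotoinversions over the vertex of $D$ of class $j$, and
one comes from an inversion. If $|j-t|>3$, the half-turns over that vertex at
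levels $j\pm3$ are repeated. Then $p$ and $q$ lie in the same $60^\circ$ sector,
which excludes the rotoinversions. So there are at most six rotoinversion
neighbors. By Lemma \ref{basic}(ii) there is at most one inversion neighbor.

The layers $d=\pm2$ give at most six neighbors. The layers $d=\pm10$ give none,
since a witness would project to both triangles. For $d=\pm6$, the point $q$ is
the mirror image of $p$ in an edge of $D$. Measure angles from this edge at one
of its endpoints, so that $p$ has angle $\varphi$ and $q$ has angle $-\varphi$.
A level with half-turns over this endpoint lies between $P$ and $Q$.

Suppose $\varphi>30^\circ$. By Lemma \ref{levels}(ii), the angle of $w$ has
absolute value in $(30^\circ,90^\circ)$. By the threefold rotation it is within
$60^\circ$ of both $\varphi$ and $-\varphi$, a contradiction. So
$\varphi<30^\circ$ at both endpoints, and this holds for only one edge of $D$.

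Adding the layer of $P$ and $P\pm v$, we get $25+7+6+2+6+2=48$.
\end{proof}

\section{Two orthorhombic subgroups. The group $Fddd$}

In this section the coordinates are $u_1,u_2,u_3$, the squared norm is
$\sum A_iu_i^2$, and $P=(p_1,p_2,p_3)\in(0,1)^3$. The translation of length 4
along each coordinate axis lies in $G$, so $K\subset(-2,3)^3$. Put
\[
\alpha_i=A_ip_i,\qquad\beta_i=A_i(1-p_i).
\]
For a half-turn axis $(u_i,u_j)=(m,n)$, inequality \eqref{half} reads
\[
A_i(p_i-m)(u_i-m)+A_j(p_j-n)(u_j-n)\ge0 .
\]

\subsection{The subgroup $F222$}

The half-turn axes of $F222$ are the lines $(u_i,u_j)=(m,n)\in\Z^2$ with
$m\equiv n\pmod2$. Its screw axes are those with $m\not\equiv n$. The reflections
in the planes $u_i\in\Z$ normalize it, so the assumption on $P$ is harmless. Call
$k$ \emph{dominated} if $\alpha_i<\alpha_k$ and $\beta_i<\beta_k$ for some $i$.

\begin{Lema}\label{F222}
Suppose $G$ contains $F222$.
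\begin{enumerate}
\item[(i)] If a point of $K$ has $u_i\ge2$, then $\beta_i$ is the smallest
$\beta$. If it has $u_i\le-1$, then $\alpha_i$ is the smallest $\alpha$.
\item[(ii)] At most ten half-turns of $F222$ give neighbors. They are among the
six axes $(0,0)$ and $(1,1)$, the two axes $(u_i,u_j)=(2,0)$ with $\beta_i$
smallest, and the two axes $(u_i,u_j)=(-1,1)$ with $\alpha_i$ smallest.
\item[(iii)] In each direction $k$ only the screw axes $(1,0)$ and $(0,1)$ can
give neighbors, at most two each. They give none if $k$ is dominated.
\end{enumerate}
\end{Lema}

\begin{proof}
(i) If $u_i\ge2$, the axis $(2,0)$ gives $u_j\ge0$ for $j\neq i$. The axis
$(1,1)$ then gives $\beta_i\le\beta_i(u_i-1)\le\beta_j(1-u_j)\le\beta_j$. The
second claim is symmetric under $u\mapsto(1,1,1)-u$. Part (ii) follows.

(iii) The axes $(2,1)$, $(-1,0)$ and $(2,-1)$ violate the inequalities of
$(1,1)$, $(0,0)$ and $(2,0)$, respectively. For the axis $(u_i,u_j)=(1,0)$, write
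the two witnesses in the order $i,j,k$ as
\[
(1-\mu,\,-\nu,\,1+\lambda),\qquad(1+\mu,\,\nu,\,\lambda-1).
\]
If $\lambda\notin(0,1)$, then $k$ is not dominated, by (i). Otherwise the axes
$(0,0)$ and $(1,1)$ give
\[
\beta_k\lambda\le\beta_i\mu\le\beta_j(1-\nu),\qquad
\alpha_k(1-\lambda)\le\alpha_j\nu\le\alpha_i(1-\mu).
\]
Domination by $i$ would give $\mu>\lambda$ and $1-\mu>1-\lambda$. Domination by
$j$ would give $1-\nu>\lambda$ and $\nu>1-\lambda$. Both are impossible.
\end{proof}

\begin{Prop}\label{Fddd}
For $Fddd$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
The group is generated by $F222$ and an inversion whose center has coordinates in
$\frac12+\Z$. Translations, inversions and half-turns give at most $6+2+10=18$
neighbors. If some direction is dominated, the screws give at most 8 and the
three glide aspects at most 24, and we are done. Suppose no direction is
dominated. The screws give at most 12, so it suffices to show that each glide
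aspect gives at most 6.

A glide $g$ sends $u_k$ to $m-u_k$ with $m$ odd, and adds odd integers to $u_i$
and $u_j$. For each $m$, exactly two of the four shifts $(\pm1,\pm1)$ occur. Take
$k$ as the vertical direction, so $L=4$. If $m\ge5$ or $m\le-3$, an even and an
odd level are repeated. This forces the $i$th coordinate of $gP$ into $(0,1)$,
which is false. So $m\in\{-1,1,3\}$, and it remains to exclude longer shifts.

Replacing $g$ by $g^{-1}$ if needed, suppose $g$ adds 3 to $u_i$. With $i$
vertical, the levels 1 and 3 are between $P$ and $gP$. So the other two
coordinates of $gP$ lie in $(-1,1)$, and $g(u)=(u_i+3,u_j-1,1-u_k)$. Let $X$ be a
witness and $X'=g^{-1}X$. We use half-turn axes in the coordinates $(u_i,u_k)$.

If $X_i\ge2$, then $\beta_i<\beta_k$. The axis $(2,0)$ at $X$ and the axis
$(0,0)$ at $X'$ give
\[
\alpha_kX_k\ge\alpha_i(X_i-2),\qquad\alpha_k(1-X_k)\ge\alpha_i(3-X_i),
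\]
so $\alpha_i<\alpha_k$ too. If $X_i<2$, then $X'_i<-1$, so $\alpha_i<\alpha_k$.
The axis $(1,1)$ at $X$ and the axis $(-1,1)$ at $X'$ give
\[
\beta_k(1-X_k)\ge\beta_i(X_i-1),\qquad\beta_kX_k\ge\beta_i(2-X_i),
\]
so $\beta_i<\beta_k$ too. In both cases $k$ is dominated, a contradiction.
\end{proof}

\subsection{The subgroup $I2_12_12_1$}

The lattice of this group is generated by $(4,0,0)$, $(0,4,0)$ and $(2,2,2)$. Its
half-turn axes are the lines with $u_i$ even and $u_{i+1}$ odd, indices taken
modulo 3. In each direction they form a rectangular grid, and the screw axes pass
through the centers of the rectangles. Call \emph{central} the screw axis whose
rectangle contains the projection of $P$.

\begin{Lema}\label{I212121}
Suppose $G$ contains $I2_12_12_1$ and has the same lattice.
\begin{enumerate}
\item[(i)] In each direction, only the central screw axis and at most one more
can give neighbors, at most two each. The second axis belongs to an adjacent
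rectangle.
\item[(ii)] At most four translations give neighbors.
\end{enumerate}
\end{Lema}

\begin{proof}
(i) The interior of $K$ projects into the interior of a Dirichlet polygon for
$p2$. This polygon lies in a cross, and its interior contains at most one point
of each $p2$-orbit. The centers of the four adjacent rectangles lie in one orbit.

(ii) By Lemma \ref{basic}(iv), at most one pair of coordinate translations
occurs. The only other candidates are $(\pm2,\pm2,\pm2)$. Suppose one of them has
witness $X$, and let $X'\in K$ be the witness of its inverse, so that
$|X_i-X_i'|=2$ for all $i$.

Exactly one of $X_i,X'_i$ lies outside $(0,2)$. Put $\epsilon_i=1$ if it is
$X_i$, and $\epsilon_i=-1$ otherwise. Define $\delta_i$ in the same way using the
interval $(-1,1)$. By \eqref{half}, no point of $K$ has both $u_i\notin[0,2]$ and
$u_{i+1}\notin[-1,1]$. Hence $\delta_{i+1}=-\epsilon_i$.

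Call $i$ \emph{extreme} if $\epsilon_i=\delta_i$, that is, if one of $X_i,X_i'$
lies in $(0,1)$. Suppose $i$ and $j=i+1$ are both extreme. Exchanging $X$ and
$X'$ if needed, we have $X'_i=\mu$ and $X_j=1-\nu$ with $\mu,\nu\in(0,1)$. The
axis $(2,1)$ or $(0,1)$ at $X$ gives $\alpha_i\mu<\beta_j\nu$. The axis $(0,-1)$
or $(0,1)$ at $X'$ gives $\beta_j\nu<\alpha_i\mu$. So at most one index is
extreme.

Since $\prod\epsilon_i\delta_i=-1$, the number of extreme indices is even, hence
zero. Then all $\epsilon_i$ are equal, and the translation is $\pm(2,2,2)$.
\end{proof}

\section{Tetragonal groups with a body-centered lattice}

\subsection{Common notation}

Write $w=(x,y)$. Let $T$ be generated by $(4,0,0)$, $(0,4,0)$ and $(2,2,4)$, so
that $L=8$. Let $H$ be generated by $T$ and $(-x,-y,z)$, and put
\begin{align*}
\sigma&=(y,\,2-x,\,z+2),&\eta&=(2-x,\,y,\,-z),\\
\kappa&=(y,\,-x,\,2-z),&\gamma&=(x,\,-y,\,z+4).
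\end{align*}
The four remaining groups are
\begin{align*}
I4_1/a&=\langle H,\sigma,\kappa\rangle,&I\overline42d&=\langle H,\eta,\kappa\rangle,\\
I4_122&=\langle H,\sigma,\eta\rangle,&I4_1/acd&=\langle H,\sigma,\eta,\gamma\rangle.
\end{align*}
All four are normalized by $I4_122$, by $(x,-y,z)$ and by $(x,y,z+4)$. So we may
assume
\[
P=(a,b,t),\qquad0<b<a<1,\qquad0<t<4.
\]
We write $\bar a=1-a$ and $\bar b=1-b$.

The horizontal subgroup of $H$ is a $p2$ whose tiles are the squares of side 2
with even vertices. If $d\ne0$, a witness projects into the crosses of both $p$
and $q$. It is also at distance less than 2 from both in each of the coordinates
$x$ and $y$. The vertical axes over $(0,0)$ and $(2,0)$ give, on $K$,
\begin{equation}\label{Z}
ax+by\ge0,\qquad(2-a)(x-2)\le by.
\end{equation}
In particular,
\begin{equation}\label{east}
\text{a witness of a neighbor with $q_x=4+b$ has $x>2+b$ and $y>2-a$.}
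\end{equation}

The horizontal half-turn axes of $I4_122$ and $I4_1/acd$ are listed below. The
last column shows where Lemma \ref{levels}(i) confines the points of $K$ beyond
that level. The rows for even $j$ also hold for $I\overline42d$.
\[
\begin{array}{|c|c|c|}
\hline
j\bmod4&\text{projected axes}&\text{region}\\
\hline
0&x\text{ odd}&|x|\le1\\
1&x\pm y\in4\Z&0\le x\pm y\le4\\
2&y\text{ odd}&|y|\le1\\
3&x\pm y\in2+4\Z&|x|+|y|\le2\\
\hline
\end{array}
\]
We call \emph{walls} the half-turn axes at even levels that can meet $K$. There
are eight: $x=\pm1$ at levels 0 and 4, and $y=\pm1$ at level 2 and at level $-2$
(if $t<2$) or 6 (if $t>2$). The screw axes at even levels are the lines $y$ even
for $j\equiv0$, and $x$ even for $j\equiv2$. Lemma \ref{I212121} applies to these
three groups, with $u_1=x$, $u_2=1-y$, and $u_3=z/2$ or $2-z/2$.

Fourfold rotoinversions lie at odd levels and produce black layers. Such a level
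is of one of two types. The following are the points of its layer in the four
squares adjacent to $[0,2]^2$.
\begin{itemize}
\item[(A)] $(b,-a)$ and $(-b,a)$, with center $(0,0)$; \ $(4-b,a)$ and $(b,4-a)$,
with center $(2,2)$.
\item[(B)] $(2+b,2-a)$ and $(2-b,a-2)$, with center $(2,0)$; \ $(2-b,2+a)$ and
$(b-2,2-a)$, with center $(0,2)$.
\end{itemize}
The two points with the same center come from mutually inverse motions. In
$I4_1/a$ and $I\overline42d$ the levels $j\equiv1$ have type A and the levels
$j\equiv3$ have type B. In $I4_1/acd$ it is the other way round.

\begin{Lema}\label{roto}
In $I4_1/a$ and $I\overline42d$ the rotoinversions give at most 12 neighbors.
\end{Lema}

\begin{proof}
Four odd levels have $|j-t|<4$, and each gives at most four neighbors. Two of
them have $|j-t|>2$, and for these the levels $j\pm2$, of the other type, are
repeated. For type A, Lemma \ref{levels}(iii) with $C=(2,0)$ excludes $(4-b,a)$.
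For type B, the same lemma with $C=(0,0)$ excludes $(b-2,2-a)$. Each exclusion
removes a pair.
\end{proof}

\begin{Lema}\label{four}
If $\sigma\in G$, the fourfold screws give at most 16 neighbors. They give at
most 14 if $\sigma^3P=(2-b,a,t+6)$ is not a neighbor, or if neither of the
following is a neighbor:
\[
E=(4+b,\,2-a,\,t+2),\qquad E'=(b,\,-2-a,\,t-6).
\]
\end{Lema}

\begin{proof}
The number is twice the number of neighbors in $\sigma P+T$, to which we apply
Lemma \ref{parity}. Neighbors differ from $P$ by less than 4 in $x$ and in $y$.
In the class of $E$ modulo $2T$ this leaves only $E$ and $E'$. In the class of
$\sigma^{-3}P=(b,2-a,t-6)$ it leaves that point and $(4+b,-2-a,t+2)$, whose cross
does not overlap that of $p$.
\end{proof}

\subsection{The groups $I4_1/a$ and $I\overline42d$}

\begin{Prop}\label{I41a}
For $I4_1/a$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
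The even levels carry inversions and glides, and their layers are black. The only
possible glide neighbors project to $(a\pm2,b)$ for $j\equiv0$, and to
$(a,b\pm2)$ for $j\equiv2\pmod4$. Translations, the vertical half-turn aspect,
fourfold screws, rotoinversions, inversions and glides give at most
\[
6+8+16+12+2+8=52
\]
neighbors. We save two.

If $t<1$, consider the glides at level 4, and if $t>3$, those at level 0. Level 1
is repeated, and $\langle p,(a-2,b)\rangle<0$. So this pair of glides gives no
neighbors.

If $1<t<3$, level 1 is repeated for $E'$, and $\langle p,(b,-2-a)\rangle<0$
excludes it. Suppose $E$ has a witness. By \eqref{east} it satisfies $2+b<x<3$
and $y>2-a$. There is an orbit point at a height strictly between $t$ and $t+2$
that projects to $r=(4-a,2-b)$ if $t<2$, and to $r=(2+b,2-a)$ if $t>2$. In both
cases these inequalities make $w$ closer to $r$ than to $p$ and to $q$. That
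orbit point is then closer to the witness than $P$ or $E$ is, a contradiction.
Lemma \ref{four} now saves two.
\end{proof}

\begin{Prop}\label{I42d}
For $I\overline42d$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
The diagonal glides produce the black layers $d=\pm2,\pm6$. The layers $d=\pm2$
give at most 8 neighbors. For $d=6$ the candidates are
\[
(2+b,a),\quad(b-2,a),\quad(2-b,-a),\quad(2-b,4-a).
\]
If $t>2$, level 4 is repeated and excludes them all. If $t<2$, level 2 is
repeated and excludes the last one. Moreover, for $t<1$ level 1 is repeated and
excludes the second, with $C=(0,0)$. For $1<t<2$ level 3 is repeated and excludes
the first, with $C=(2,0)$. So the glides give at most 12 neighbors, the
rotoinversions at most 12, and the translations at most 4.

Each of the three half-turn aspects gives at most four half-turns and four
screws. It suffices to save two of these 24. Beyond a level $j\equiv1$, the
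vector $w$ makes an angle at most $45^\circ$ with $p$. So $w=0$, or $x>0$ and
$x+y>0$. If $t<1$, the central screw axis $x=0$ at level 2 therefore misses the
interior of $K$. If $t>1$, the wall $x=-1$ at level 0 misses $K$. So does the
wall $y=-1$ at level $-2$ or 6, which is beyond levels congruent to both 0 and 1.
\end{proof}

\subsection{The group $I4_122$}

This group contains $F222$, with $u_1=(x+y)/2$, $u_2=(x-y)/2$ and
$u_3=\pm(z-j)/2$. Here $j\in\{1,5\}$ is nearest to $t$, and the sign is chosen so
that $0<p_3<1$. We have $\alpha_2<\alpha_1$ and $\beta_1<\beta_2$, so Lemma
\ref{F222}(i) gives $x+y>-2$ and $x-y<4$ on $K$. The horizontal screw axes
allowed by Lemma \ref{F222}(iii) lie at the two odd levels adjacent to $t$. Their
pairs of candidates project to
\begin{equation}\label{diag}
\begin{array}{lll}
j\equiv1:&(4+b,a),\ (b,a-4);&(4-b,-a),\ (-b,4-a);\\
j\equiv3:&(2+b,2+a),\ (b-2,a-2);&(-2-b,2-a),\ (2-b,-2-a).
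\end{array}
\end{equation}
The following three facts also hold in $I4_1/acd$.

\begin{Lema}\label{three}
\begin{enumerate}
\item[(i)] If $t>1$, then $\sigma^3P$ is not a neighbor.
\item[(ii)] If $t<1$, the screw axis $x=0$ at level 2 gives no neighbors.
\item[(iii)] If a level $j\equiv0$ is between $P$ and a neighbor $Q$, then
$q_x<3$.
\end{enumerate}
\end{Lema}

\begin{proof}
(i) For $\sigma^{-3}P=(b,2-a,t-6)$, level 1 (if $t<2$) or level 2 (if $t>2$) is
repeated, and $(b,2-a)$ lies outside its region.
(ii) This axis is beyond level 1, where $x\ge|y|$.
(iii) If $q_x>3$, Lemma \ref{levels}(ii) gives $x<1$ or $x>3$. But
$q_x-2<x<a+2$.
\end{proof}

\begin{Prop}\label{I4122}
For $I4_122$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
By Lemmas \ref{F222} and \ref{I212121}, the subgroup $F222$ gives at most
$10+12+4=26$ neighbors. The others come from fourfold screws, from walls, and
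from screws at even levels.

\smallskip\noindent\emph{Case 1: $t>1$.}
The fourfold screws give at most 14 neighbors. The wall $x=-1$ at level 0 is
beyond level 1, so it misses $K$. The walls $y=\pm1$ at level $-2$ or 6 are
beyond levels congruent to both 0 and 1. There $|y|\le x\le1$, so $K$ contains no
segment of them. With five walls and eight screws, the count is $26+14+13=53$.

If $t>2$, Lemma \ref{three}(iii) excludes both pairs in the first row of
\eqref{diag}, and we are done.

Let $1<t<2$. The wall $x=-1$ at level 4 is beyond level 2, so it violates
\eqref{Z}. We claim that the only screw axis parallel to the $x$-axis that gives
neighbors is the central one, $(y,z)=(0,0)$. This saves two more and finishes the
case. The axes $(\pm2,0)$ and $(0,-4)$ miss $K$. For the axis $(0,4)$, let the
witnesses be $(x,y,z)$ and $(x\pm2,-y,8-z)$, with $4<z<6$. Both are beyond level
2, so $|y|<1$.
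\begin{itemize}
\item If $z<5$, both are beyond level 3. With \eqref{Z}, both first coordinates
lie in $(-|y|,2-|y|)$, so they cannot differ by 2.
\item If $z>5$, then $|y|<x<1$, and the second witness violates \eqref{Z}.
\end{itemize}

\smallskip\noindent\emph{Case 2: $t<1$.}
Inequality \eqref{half} for the axes $x=\pm y$ at level 1 gives
$(a\pm b)(x\pm y)\ge2s(1-t)(z-1)$. Eliminating $y$, we get
\[
(a^2-b^2)\,x\ge2as(1-t)(z-1).
\]
This fails on the wall $x=-1$ at level 4. It cannot hold both on the wall $x=-1$
at level 0 and on the wall $x=1$ at level 4. So at most six walls give neighbors.
By Lemma \ref{three}(ii), at most six screws at even levels do. The count is
$26+16+12=54$, and we must save four. Inequality \eqref{half} for the wall $x=1$
at level 0 is
\begin{equation}\label{wall}
\bar a(x-1)\le stz.
\end{equation}

\smallskip\noindent\emph{Case 2a: $2st<\bar a$.}
A point of $K$ with $y>1$ has $|z|<2$, and then $x<2$ by \eqref{wall}. By
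\eqref{east}, no neighbor has $q_x=4+b$. This excludes $E$ and the first pair in
\eqref{diag}. The point $E'$ is excluded because level $-1$ is repeated. With
Lemma \ref{four}, we have saved four.

\smallskip\noindent\emph{Case 2b: $2st>\bar a$.}
By \eqref{wall}, points of $K$ with $z\le-2$ have $x<0$. By \eqref{Z} they also
have $y>0$. So $K$ misses the wall $y=-1$ at level $-2$, which saves one. It also
misses level $-3$, where $x\ge|y|$.

Suppose $Q=(b-2,a-2,-2-t)$ has a witness. The vertical axis over $(0,0)$, applied
to $P$ and to $Q$, gives
\[
ax+by>0,\qquad(2-b)x+(2-a)y<0.
\]
Since $a(2-a)>b(2-b)$, these imply $x>0$. Also $x<q_x+2=b$, whence $y>-a>-1$. So
the axis $y=-1$ at level $-2$ separates $w$ from $q$. Lemma \ref{levels}(i),
applied to $Q$, forces $z<-2$, contradicting $x>0$. This excludes a pair in
\eqref{diag} and saves two.

If $\sigma^3P$ is not a neighbor, Lemma \ref{four} finishes the proof. Suppose it
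is one. Its witness is farther from $\sigma P$ and $\sigma^2P$ than from $P$ and
$\sigma^3P$. Comparing the sums of squared distances gives
\[
4s<\bar b\,(x-y)+\bar a\,(2-x-y).
\]
Both $p$ and $q$ satisfy $x+y>0$ and $x-y<2$. By Lemma \ref{levels}(ii) at levels
1 and 3, so does $w$. Hence $2s<\bar a+\bar b$.

On the other hand, suppose $K$ contains a point over $(2,2)$. Comparing its
squared distances to $\sigma P$ and $\sigma^{-1}P$ with twice that to $P$ gives
$2s\ge\bar a+\bar b$. So $K$ misses this vertical axis, which is
$(u_1,u_2)=(2,0)$. It also misses level $-3$, which is $u_3=2$, and it has
$u_2<2$. Lemma \ref{F222}(ii) then leaves at most nine half-turns of $F222$. This
is the fourth saving.
\end{proof}

\subsection{The group $I4_1/acd$}

The white points of the orbit are those coming from $I4_122$. The horizontal
glides $(x\pm2,2-y,z)$ and $(2-x,y\pm2,z)$ give, on $K$,
\begin{equation}\label{pgg}
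|x-a|\le1+\bar b\,(1-y),\qquad|y-b|\le1+\bar a\,(1-x).
\end{equation}
For $y\ge1$ the first inequality gives $a-1+\bar b(y-1)\le x<2$. If $y\ge2$, then
$x>0$, and the second gives $y<1+b+\bar a<2$, a contradiction. Using \eqref{Z}
for $y<1$, we obtain on $K$
\begin{equation}\label{small}
y<2,\quad x>-1,\quad y-x<2,\quad x+y<4,\qquad y\ge1\Rightarrow x<2.
\end{equation}

\begin{Lema}\label{list}
No neighbor with $d\neq0$ projects to one of the following points.
\begin{enumerate}
\item[(i)] $(4+b,a)$, $(4+b,2-a)$.
\item[(ii)] $(2+b,2+a)$, $(2+b,4-a)$, $(4-b,2+a)$, $(4-a,2+b)$.
\item[(iii)] $(-b,2+a)$, $(-b,4-a)$.
\item[(iv)] $(-2-b,a)$, $(-2-b,2-a)$.
\item[(v)] $(b,4-a)$.
\end{enumerate}
\end{Lema}

\begin{proof}
A witness projects into both crosses and satisfies \eqref{small}.

(i) This follows from \eqref{east}.

(ii) Here $x>2$, so $y<1$, and \eqref{Z} gives $x-2<b/(2-a)$. The axis over
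$(2,2)$, applied to $Q$, gives $x-2>(q_y-2)/(q_x-2)\ge b/(2-a)$.

(iii) The axis over $(0,2)$, applied to $Q$, gives $-bx>(q_y-2)(2-y)$. Hence
$y-x>2$.

(iv) Here $0<y<2$. The analogue of \eqref{pgg} for $Q$ gives
$x\le-1-b+\bar a|y-1|$. For $y\ge1$ this contradicts \eqref{pgg}. For $y<1$ it
gives $x<-y$, contradicting \eqref{Z}.

(v) Here $w\in(0,2)^2$. The analogue of \eqref{pgg} for $Q$ gives
$y\ge3-a-\bar b(1-x)$. With \eqref{pgg} this forces $x\le0$.
\end{proof}

\begin{Prop}\label{I41acd}
For $I4_1/acd$ there are at most 50 neighbors.
\end{Prop}

\begin{proof}
The layer of $P$, the points $P\pm v$ and the inversions give at most $6+2+1=9$
neighbors. We now count the others.

\smallskip\noindent\emph{The layers $d=\pm2$.}
For $d=2$ there are four black candidates and seven white ones:
\[
(b,2-a),\quad(b,-2-a),\quad(4+b,2-a),\quad(-b,a\pm2),\quad(4-b,a\pm2).
\]
The inverses of the motions giving $(b,-2-a)$ and $(4-b,a-2)$ send $p$ to
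$(-2-b,a)$ and $(2+b,4-a)$. So Lemma \ref{list} leaves two white candidates, and
the two layers give at most 12 neighbors.

\smallskip\noindent\emph{The four levels with $|j-t|<2$.}
Lemma \ref{list} excludes all four pairs in \eqref{diag}. It also excludes the
screw axis $x=2$ at the level $j\equiv2$, and the rotoinversions with center
$(2,2)$. With \eqref{small}, at most the following 21 candidates remain.
\[
\begin{array}{|c|l|l|c|}
\hline
j\bmod4&\text{white}&\text{black}&\text{total}\\
\hline
0&\text{wall }x=1,\ \text{screws on }y=0&\text{glides }(a,b\pm2)&5\\
1&\text{half-turns }x=\pm y&\text{type B}&6\\
2&\text{walls }y=\pm1,\ \text{screws on }x=0&\text{glides }(a\pm2,b)&6\\
3&\text{half-turns }x\pm y=2&\text{type A, center }(0,0)&4\\
\hline
\end{array}
\]

\smallskip\noindent\emph{The eight layers with $4\le|d|<8$.}
Every side of a square lies in a glide plane with vertical shift 4. By Lemma
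\ref{levels}(iv), a witness projects to the square of $p$ or to that of $q$. So a
white neighbor projects to $[0,2]^2$, and there are at most eight of these.

There is no black neighbor with $d=\pm6$, since its witness would project to both
squares. For the layer of a level $j$, the levels $j\pm2$ are repeated, and none
of the black candidates in row $j$ or in (A), (B) lies in their region.

For $d=\pm4$ the black candidates are the mirror images of $p$ in the sides of
$[0,2]^2$. The point $(a,4-b)$ is excluded by Lemma \ref{basic}(iii), since $y<2$
on $K$. The point $(4-a,b)$ is excluded by Lemma \ref{three}(iii). For $(-a,b)$,
a level $j\equiv1$ between $P$ and $Q$ gives $|x|>|y|$, while the vertical axis
over $(0,0)$ gives $a|x|<by$. Only $(a,-b)$ remains, so these layers give at most
$8+2=10$ neighbors.

\smallskip
The sum is $9+12+21+10=52$. Lemma \ref{three}(i) if $t>1$, or Lemma
\ref{three}(ii) if $t<1$, removes a pair that we have counted.
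\end{proof}

All the bounds of Table \ref{Table.Results} are now established, and Theorem
\ref{main} follows.

\end{document}
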